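\documentclass[final,3p,times]{elsarticle}
\usepackage{amssymb}
\usepackage[fleqn]{amsmath}
\usepackage{amsthm}
\usepackage{bm}
\biboptions{numbers,sort&compress}
\newtheorem{theorem}{Theorem}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\begin{frontmatter}

\title{General solution with non-decaying data to the multi-component Maccari system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bright-dark mixed multi-soliton solution of the $M$-component Maccari system is extended from a finite-parameter family to the general solution with bounded, non-decaying data. The short waves are prescribed at $t=0$ and the long wave at $y=0$. For every $M$ and every choice of signs, all data of Gevrey class $s<2$ in $x$ give a unique global solution, with no condition on their size or on their asymptotic form. The solution is expressed by Fredholm determinants of Gram type, and the main step is to prove that the tau function never vanishes. The index $2$ is sharp: for each $s\geq2$, generic localized perturbations of a mixed multi-soliton admit no solution whose short waves are bounded with two derivatives. Finally, the result is applied to prove global existence for the one-dimensional multi-component Yajima-Oikawa system with arbitrary bounded data of Gevrey class $s<2$.
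\end{abstract}

\end{frontmatter}

\section{Introduction}

When several short waves are coupled through a long wave, some of them may be localized while others rest on a nonzero background. Bright-dark mixed solitons are the simplest states of this kind, and it is natural to ask what happens to all the others. We study this question for the $M$-component Maccari system \cite{maccari,han}
\begin{align}
&\ii\phi_t+\phi_{xx}+u\phi=0,\qquad u_y=(\phi\sigma\phi^\dagger)_x.\label{mac}
\end{align}
Here $\phi=(\phi^{(1)},\dots,\phi^{(M)})$ is the row of short waves, $u$ is the real long wave, and $\sigma={\rm diag}(\sigma_1,\dots,\sigma_M)$ with $\sigma_k=\pm1$. The symbols $*$ and $\dagger$ denote the complex conjugate and the adjoint. The case $M=1$ is the equation of Fokas \cite{fokas}. Solutions depending only on $x$ and $y+t$ satisfy the multi-component Yajima-Oikawa (YO) system \cite{yo}.

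Han and Chen \cite{han} obtained the mixed $N$-soliton solution of (\ref{mac}) for all signs by KP hierarchy reduction. Their solution has finitely many parameters and depends only on $x$ and $y+t$, and they give a sufficient condition for nonsingularity when $N=2$. Xu and Chen \cite{xu} then found oblique multi-dark solitons. Dromions, semi-rational solutions and other special solutions are reviewed in \cite{pekcan}, and related families for two-dimensional YO systems appear in \cite{chen,lu}. For potentials that decay at infinity, the underlying two-dimensional Dirac problem has a well-developed inverse scattering theory, due to Nizhnik (see \cite{nizhnik}) and to Fokas and Santini \cite{fs}. The decay assumption excludes dark components. Global flows without decay have recently been constructed for the one-dimensional cubic Schr\"odinger equation \cite{kotani}, but we know of no such result for (\ref{mac}), even near a single dark soliton.

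In this paper we solve (\ref{mac}) on $\mathcal D=\mathbb R\times[0,Y]\times[-T,T]$, with $Y$ and $T$ arbitrary, under the conditions
\begin{align}
&\phi(x,y,0)=\phi_0(x,y),\qquad u(x,0,t)=u_0(x,t).\label{data}
\end{align}
Theorem \ref{t1} gives a determinant formula, nonsingularity, uniqueness and continuous dependence for all bounded data of Gevrey class $s<2$ in $x$. It covers the regular mixed multi-solitons of \cite{han}, perturbations of them of any size, and step-like, periodic and almost periodic waves. Theorem \ref{t2} shows that existence fails for every $s\ge2$, arbitrarily close to a mixed multi-soliton. Theorem \ref{t3} gives global existence without decay for the YO system.

The algebraic part of our method is a form of the dressing method \cite{zs,gk}, or equivalently a continuous binary Darboux transformation \cite{ms}. The new part is the proof of nonsingularity when the data do not decay and the Gram operator is indefinite. We enclose the Gram operator at time $t$ between two of its initial values, taken at distance $R$ on either side. The enclosure has an error $\ee^{-cR^{1/s}}$, while the initial values have a spectral gap $\ee^{-C\sqrt R}$. Comparing the two gives the condition $s<2$.

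Section 2 derives the Gram determinant formula and shows that it represents every classical solution. Section 3 proves nonsingularity. Perturbations of mixed multi-solitons are studied in section 4 and the YO system in section 5. Section 6 concludes.

\section{Gram Determinant Solution with a Functional Parameter}

A solution is called classical if $\phi,\phi_x,\phi_{xx},\phi_t,u,u_y$ are continuous. Let $H^{[y]}=L^2([0,y];\mathbb C^M)\subset H^{[Y]}$, with elements written as columns. The compression of an operator $X$ to $H^{[y]}$ is denoted by $X^{[y]}$. A row function $\psi(\eta)$ defines the functional $\bm\psi a=\int\psi(\eta)a(\eta)\dd\eta$, which we print in bold. Thus $\bm\psi^\dagger\bm\chi$ is the operator with kernel $\psi(\eta)^\dagger\chi(\zeta)$, and $\bm\psi\bm\chi^\dagger$ is a number. The arguments $x,t$ are often suppressed.

\subsection{Tau functions}\label{s21}

Let the row $F(x,\eta,t)$ be a classical solution of the linear equation
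\begin{align}
&\ii F_t+F_{xx}+u_0F=0.\label{lin}
\end{align}
Define the Gram operator $\Omega(x,t)=\sigma+K(x,t)$ by
\begin{align}
&K_x=\tfrac12\bm F^\dagger\bm F,\qquad K_t=\tfrac{\ii}{2}(\bm F^\dagger\bm F_x-\bm F_x^\dagger\bm F),\qquad K(0,0)=0.\label{gram}
\end{align}
These equations are compatible by (\ref{lin}). The operator $K$ is self-adjoint and of trace class. It has a continuous matrix kernel $K(\eta,\zeta)$, whose $k$-th column we call $K^{(k)}$. Put
\begin{align}
&f=\det(\sigma\Omega^{[y]}),\qquad
g^{(k)}=\det\begin{pmatrix}\sigma\Omega^{[y]}&\sigma K^{(k)}(\cdot,y)\\ \bm F&F^{(k)}(y)\end{pmatrix},\qquad
\phi^{(k)}=\frac{g^{(k)}}f,\qquad u=u_0+2(\log f)_{xx}.\label{sol}
\end{align}
We show that (\ref{sol}) solves (\ref{mac}) if $\Omega^{[y]}$ is invertible throughout $\mathcal D$.

Work on $H^{[y]}$, and set $\bm\Phi=\bm F\Omega^{-1}$ and $w=\bm F\Omega^{-1}\bm F^\dagger=2(\log f)_x$. Explicitly,
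\begin{align}
&\Phi(y,\zeta)\sigma+\int_0^y\Phi(y,\eta)K(\eta,\zeta)\dd\eta=F(\zeta).\label{glm}
\end{align}
The Schur complement formula gives $\phi=\Phi(y,y)\sigma$, and $u=u_0+w_x$. By (\ref{gram}), $2\Omega_x=\bm F^\dagger\bm F$ and $\ii\Omega_t+\Omega_{xx}=\bm F_x^\dagger\bm F$. Substituting $\bm F=\bm\Phi\Omega$ into (\ref{lin}) therefore yields
\begin{align*}
&(\ii\bm\Phi_t+\bm\Phi_{xx}+u_0\bm\Phi)\Omega+(\bm\Phi\bm F^\dagger)_x\bm F=0.
\end{align*}
Hence $\ii\Phi_t+\Phi_{xx}+u\Phi=0$, and $\zeta=y$ gives the first equation of (\ref{mac}).

Equation (\ref{glm}) extends $\Phi$ continuously to all $\zeta\in[0,Y]$. Taking difference quotients in $y$, we get $\bm\Phi_y\Omega=-\Phi(y,y)K(y,\cdot)$. Since $\bm F^\dagger=\Omega\bm\Phi^\dagger$,
\begin{align*}
&w_y=\Phi(y,y)\Big[F(y)^\dagger-\int_0^yK(y,\eta)\Phi(y,\eta)^\dagger\dd\eta\Big]=\Phi(y,y)\sigma\Phi(y,y)^\dagger=\phi\sigma\phi^\dagger.
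\end{align*}
This gives the second equation of (\ref{mac}). Also $u=u_0$ at $y=0$, where $f=1$.

\subsection{Initial data}\label{s22}

Call an integral operator triangular if its kernel is continuous for $\eta\le\zeta$ and zero for $\eta>\zeta$. For an operator $X$ with continuous kernel, let $X_+$ be its triangular part. If $X$ is self-adjoint, then $X=X_++(X_+)^\dagger$. At $t=0$, with $\phi=\phi_0$, define
\begin{align}
&P=\tfrac12\sigma(\bm\phi^\dagger\bm\phi)_+,\qquad S_x=PS,\qquad S(0)=I,\qquad \bm F_0=\bm\phi S.\label{direct}
\end{align}
Both $S-I$ and $S^{-1}-I$ are triangular, so $S$ maps each $H^{[y]}$ onto itself. From $\sigma P+P^\dagger\sigma=\frac12\bm\phi^\dagger\bm\phi$ we get $(S^\dagger\sigma S)_x=\frac12\bm F_0^\dagger\bm F_0$. Consequently, if $F=F_0$ at $t=0$, then
\begin{align}
&\Omega^{[y]}=(S^{[y]})^\dagger\sigma S^{[y]},\qquad \bm\Phi=\bm\phi\,\sigma\big((S^{[y]})^\dagger\big)^{-1},\qquad w=\int_0^y\phi\sigma\phi^\dagger\dd\eta\label{factor}
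\end{align}
at $t=0$. The second formula has the form $\Phi(y,\zeta)=\phi(\zeta)\sigma+\int_\zeta^y(\cdots)\dd\eta$. Hence $\Phi(y,y)\sigma=\phi(y)$, and (\ref{sol}) takes the initial value $\phi_0$.

Suppose that $|\phi_0|\le\beta$. A product of $n$ values of $P$ has kernel bounded by $(\beta^2/2)^n(\zeta-\eta)^{n-1}/(n-1)!$. Its norm is thus at most $(\beta^2Y/2)^n/n!$, both on $H^{[y]}$ and for the action on rows with the supremum norm. The Picard series then gives
\begin{align}
&\|S(x)^{\pm1}\|\le\sum_{n\ge0}\frac{(\beta^2Y|x|/2)^n}{n!^2}\le\ee^{\kappa\sqrt{|x|}},\qquad
\|\Omega^{[y]}(x,0)^{-1}\|\le\ee^{2\kappa\sqrt{|x|}},\qquad \kappa=\beta\sqrt{2Y}.\label{volt}
\end{align}

\subsection{Completeness}\label{s23}

Conversely, let $(\phi,u)$ be any classical solution of (\ref{mac})-(\ref{data}) on a time interval containing $0$. Put $w=\int_0^y\phi\sigma\phi^\dagger\dd\eta$, so that $u=u_0+w_x$. Define $P$ by (\ref{direct}) at each time, and set
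\begin{align*}
&\chi=\phi_x+\tfrac12w\phi,\qquad Q=\tfrac\ii2\sigma(\bm\phi^\dagger\bm\chi-\bm\chi^\dagger\bm\phi)_+,\qquad
\nabla_x\bm\psi=\bm\psi_x+\bm\psi P,\qquad \nabla_t\bm\psi=\bm\psi_t+\bm\psi Q.
\end{align*}
Let $v=\int_0^y\phi\sigma\chi^\dagger\dd\eta$, so that $v+v^*=w_x+w^2/2$. The rows representing $\bm\phi P$, $\bm\chi P$ and $\bm\phi Q$ are $\frac12w\phi$, $\frac12v^*\phi$ and $\frac\ii2(w\chi-v\phi)$, respectively. Therefore $\nabla_x\bm\phi=\bm\chi$, and the row representing $\ii\nabla_t\bm\phi+\nabla_x\bm\chi+u_0\bm\phi$ is
\begin{align}
&\ii\phi_t+\chi_x-\tfrac12w\chi+\tfrac12(v+v^*)\phi+u_0\phi=\ii\phi_t+\phi_{xx}+u\phi=0.\label{cov}
\end{align}
Consider the triangular operator $Z=P_t-Q_x+PQ-QP$. With $X_1=\sigma P+P^\dagger\sigma$ and $X_2=\sigma Q+Q^\dagger\sigma$, we find
\begin{align*}
\sigma Z+Z^\dagger\sigma&=(X_{1,t}+X_1Q+Q^\dagger X_1)-(X_{2,x}+X_2P+P^\dagger X_2)\\
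&=\tfrac12\bm\phi^\dagger(\nabla_t\bm\phi-\ii\nabla_x\bm\chi)+\tfrac12(\nabla_t\bm\phi-\ii\nabla_x\bm\chi)^\dagger\bm\phi=0,
\end{align*}
because $\nabla_t\bm\phi-\ii\nabla_x\bm\chi=\ii u_0\bm\phi$ by (\ref{cov}). The kernels of $\sigma Z$ and $Z^\dagger\sigma$ lie on opposite sides of the diagonal, so $Z=0$.

Thus $S_x=PS$, $S_t=QS$ has a solution with $S(0,0)=I$. For $\bm F=\bm\phi S$ we have
\begin{align*}
&\bm F_x=\bm\chi S,\qquad \bm F_{xx}=(\nabla_x\bm\chi)S,\qquad \bm F_t=(\nabla_t\bm\phi)S.
\end{align*}
By (\ref{cov}), $F$ solves (\ref{lin}) with initial value $F_0$. Moreover $S^\dagger\sigma S-\sigma$ satisfies (\ref{gram}), so (\ref{factor}) holds at every time. Hence \emph{every classical solution has the form} (\ref{sol}).

If $\phi$ is bounded, the argument for (\ref{volt}) applies to $S(x,t)S(0,t)^{-1}$ and gives
\begin{align}
&|F|\le C\ee^{C\sqrt{|x|}}.\label{growth}
\end{align}
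If $|\phi|,|\phi_x|,|\phi_{xx}|\le\nu$, then $F$, $F_x$ and $F_{xx}$ all satisfy (\ref{growth}), with $C$ depending only on $\nu,Y,T$.

\section{General Solution of the Multi-component Maccari System}

For a function $g$ of $x$ and of parameters in a compact set, with continuous $x$-derivatives of all orders, put
\begin{align*}
&\|g\|_{s,\Lambda}=\sum_{n\ge0}\frac{\sup|\partial_x^ng|}{\Lambda^nn!^s}.
\end{align*}
The Gevrey class $G^s$ consists of the functions for which this norm is finite for some $\Lambda$. No decay is implied. A function that is bounded and holomorphic in a strip around the real axis lies in $G^s$ for all $s\ge1$. The norm is submultiplicative, since $\binom nk k!^s(n-k)!^s\le n!^s$. We shall combine this inequality with the following fact about nonnegative numbers, which is proved by induction:
\begin{align}
&b_n\le aC^n+\sum_{k=1}^nC^kb_{n-k}\ \ (n\ge0)\qquad\Longrightarrow\qquad b_n\le a(2C)^n.\label{rec}
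\end{align}

In this section we assume
\begin{align}
&1<s<2,\qquad \|\phi_0\|_{s,\Lambda}+\|u_0\|_{s,\Lambda}\le\beta.\label{hyp}
\end{align}
The letters $C,c$ denote positive constants depending only on $s,\Lambda,\beta,Y,T$, which may change from line to line. We fix an even $\theta\in G^s$, supported in $[-1,1]$, with $\theta\ge0$ and $\sum_{j\in\mathbb Z}\theta(x-j)=1$.

\subsection{Linear evolution}\label{s31}

Differentiate $S_x=PS$ repeatedly and apply (\ref{rec}) to $b_n=\|\partial_x^nS(x)\|/n!^s$. Together with (\ref{volt}), this gives
\begin{align}
&|\partial_x^nF_0|\le C^{n+1}n!^s\ee^{\kappa\sqrt{|x|}}.\label{F0}
\end{align}
Let $\psi_0(x)$ be any scalar or row function satisfying this bound. Let $\psi_j$ solve (\ref{lin}) with initial value $\theta(x-j)\psi_0$. The Duhamel iteration for $\psi_j$ converges in each norm $\sum_{a+b\le n}\|x^a\partial_x^b\,\cdot\,\|_{L^2}$, since the free group and multiplication by $u_0$ are bounded in these norms. Thus $\psi_j$ is a Schwartz function of $x$. Its $L^2$ norm is conserved because $u_0$ is real.

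We estimate $\psi_j$ with the Galilean operator $J=x-j+2\ii t\partial_x$, a standard tool in analytic estimates (see e.g. \cite{hs}). Both $\partial_x$ and $J$ commute with $\ii\partial_t+\partial_x^2$, and $[J,u_0]=2\ii t\,\partial_xu_0$. Let $\mathcal N_n$ be the supremum of $\|W\psi_j\|_{L^2}$ over $|t|\le T$ and over all products $W$ of $n$ factors from $\{\partial_x,J\}$.

At $t=0$, such a product equals $\sum_kc_k(x-j)^{a-k}\partial_x^{b-k}$, where $a+b=n$ and $0\le c_k\le2^nk!$. Since $|x-j|\le1$ on the initial support, the Leibniz rule and Duhamel's formula give
\begin{align*}
&\mathcal N_n\le C^{n+1}n!^s\ee^{\kappa\sqrt{|j|}}+T\sum_{k=1}^n\binom nk(1+2T)^k\beta\Lambda^kk!^s\,\mathcal N_{n-k}.
\end{align*}
By (\ref{rec}), $\mathcal N_n\le C^{n+1}n!^s\ee^{\kappa\sqrt{|j|}}$. Writing $x-j=J-2\ii t\partial_x$ and using the Sobolev inequality, we obtain
\begin{align*}
&|x-j|^a|\partial_x^n\psi_j|\le C^{a+n+1}a!^sn!^s\ee^{\kappa\sqrt{|j|}}.
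\end{align*}
Optimizing over $a$ yields
\begin{align}
&|\partial_x^n\psi_j(x,t)|\le C^{n+1}n!^s\exp\big(\kappa\sqrt{|j|}-c|x-j|^{1/s}\big).\label{piece}
\end{align}
Since $1/s>1/2$, the series $\psi=\sum_j\psi_j$ converges locally uniformly with all its $x$-derivatives. It solves (\ref{lin}) and satisfies a bound of the form (\ref{F0}) for $|t|\le T$.

This is the only classical solution with initial value $\psi_0$ and growth of the type (\ref{growth}). To see this, let $\gamma$ solve (\ref{lin}) with a compactly supported $G^s$ value at a time $t_1$. By the proof of (\ref{piece}), $\gamma$ and its derivatives are $O(\ee^{-c|x|^{1/s}})$. Let $\psi'$ be a classical solution of growth (\ref{growth}) for any bounded continuous potential $u_0'$. Insert a cutoff, move the $x$-derivatives off $\psi'$, and remove the cutoff. This gives
\begin{align}
&\Big[\int\psi'\gamma^*\dd x\Big]_{t=0}^{t=t_1}=\ii\int_0^{t_1}\!\!\int(u_0'-u_0)\psi'\gamma^*\dd x\dd t.\label{dual}
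\end{align}
For $u_0'=u_0$, it determines $\psi'(\cdot,t_1)$ from $\psi'(\cdot,0)$.

From now on $F=\sum_jF_j$ is the solution obtained in this way from $F_0(\cdot,\eta)$. Each term is continuous in $\eta$ with all its $x$-derivatives, and hence so is $F$.

\subsection{Nonsingularity}

Fix $y$ and $t$, and work on $H^{[y]}$. We first prove that, for every integer $R\ge1$,
\begin{align}
&\Omega(-R,0)-\varepsilon_R\le\Omega(0,t)\le\Omega(R,0)+\varepsilon_R,\qquad \varepsilon_R=C\ee^{-cR^{1/s}}.\label{order}
\end{align}
Let $a$ be a unit vector. Then $\psi=\bm Fa$ is a scalar solution of the kind just constructed, with constants independent of $a$. Write $\mathcal J[\psi]=\ii\int_0^t(\psi^*\psi_x-\psi_x^*\psi)|_{x=0}\dd t'$. By (\ref{gram}),
\begin{align*}
&2a^\dagger K(0,t)a=\mathcal J[\psi],\qquad 2a^\dagger K(\pm R,0)a=\int_0^{\pm R}|\psi_0|^2\dd x.
\end{align*}
Put $\tilde\psi=\sum_{|j|<R}\psi_j$. By (\ref{piece}), $|\mathcal J[\psi]-\mathcal J[\tilde\psi]|\le C\ee^{-cR^{1/s}}$. For the Schwartz solution $\tilde\psi$, the continuity equation gives
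\begin{align*}
&\mathcal J[\tilde\psi]=\int_{-\infty}^0\big(|\tilde\psi(x,t)|^2-|\tilde\psi(x,0)|^2\big)\dd x=\int_0^{\infty}\big(|\tilde\psi(x,0)|^2-|\tilde\psi(x,t)|^2\big)\dd x.
\end{align*}
The initial value of $\tilde\psi$ is supported in $[-R,R]$ and has modulus at most $|\psi_0|$. Hence
\begin{align*}
&-\int_{-R}^0|\psi_0|^2\dd x\le\mathcal J[\tilde\psi]\le\int_0^R|\psi_0|^2\dd x,
\end{align*}
and (\ref{order}) follows.

The operators in (\ref{order}) are indefinite when the signs $\sigma_k$ differ, so we compare their eigenvalues one by one. This step is close to the known monotonicity of the inverse for operators of equal inertia \cite{bhsw}.

Let $\delta=\ee^{-2\kappa\sqrt R}$. \emph{Because $s<2$, we can fix $R$ so large that $\varepsilon_R\le\delta/4$.} By (\ref{volt}), none of the operators $\Omega(x,0)$ with $|x|\le R$ has spectrum in $(-\delta,\delta)$. The corresponding operators $K(x,0)$, together with $K(0,t)$, form a norm-compact set of compact operators. Let $\Pi$ be the orthogonal projection onto step functions for a partition of $[0,y]$ so fine that $\|K-\Pi K\Pi\|\le\delta/8$ on this set. Since $\Pi$ commutes with $\sigma$, the operator $\sigma+\Pi K\Pi$ is the direct sum of the Hermitian matrix $\Pi\Omega\Pi$ and an operator with spectrum in $\{\pm1\}$.

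The ordered eigenvalues $\lambda_n(x)$ of the matrix $\Pi\Omega(x,0)\Pi$ are continuous on $[-R,R]$ and have modulus at least $7\delta/8$. Thus each of them keeps its sign. By (\ref{order}) and the min-max principle, the $n$-th eigenvalue of $\Pi\Omega(0,t)\Pi$ lies in $[\lambda_n(-R)-\delta/4,\lambda_n(R)+\delta/4]$, so its modulus is at least $5\delta/8$. Returning from $\Pi K\Pi$ to $K$, we conclude that
\begin{align}
&\|\Omega^{[y]}(0,t)^{-1}\|\le2/\delta\le C.\label{gap}
\end{align}

Now repeat the construction with the base point $x=0$ replaced by $x_0$, and let $S_0=S(x_0)$. Then $S$ becomes $SS_0^{-1}$, and $\bm F$ becomes $\bm FS_0^{-1}$ by the uniqueness in section \ref{s31}. The operator $\Omega$ becomes $(S_0^\dagger)^{-1}\Omega S_0^{-1}$, since this has the required derivatives and equals $\sigma$ at $(x_0,0)$. Condition (\ref{hyp}) is invariant under translation, so (\ref{gap}) shows that $\Omega^{[y]}(x_0,t)$ is invertible for every $x_0$. As $f$ is real and continuous and equals $1$ at $y=0$, we have $f>0$ on $\mathcal D$.

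Under the same change, $\bm\Phi$ becomes $\bm\Phi(S_0^{[y]})^\dagger$, which leaves $\Phi(y,y)$ and $w$ unchanged. Hence the solution (\ref{sol}) does not depend on the base point, and it is enough to estimate it at $x=0$.

\subsection{Bounds and dependence on the data}

At $x=0$, the $n$-th derivatives of $F$ and of the kernel $K$ are bounded by $C^{n+1}n!^s$. The same holds for $\Omega^{-1}$, by (\ref{gap}), (\ref{rec}) and
\begin{align*}
&\partial_x^n\Omega^{-1}=-\Omega^{-1}\sum_{k=1}^n\binom nk(\partial_x^k\Omega)\,\partial_x^{n-k}\Omega^{-1}.
\end{align*}
It therefore holds for
\begin{align}
&\phi=F(y)-\bm F\Omega^{-1}K(\cdot,y),\qquad u=u_0+(\bm F\Omega^{-1}\bm F^\dagger)_x.\label{res}
\end{align}

Next let $(\phi_0',u_0')$ also satisfy (\ref{hyp}), and suppose that the two sets of data differ by at most $d$ for $|x|\le R$, where $R\ge2$. The identity
\begin{align*}
&S(x)-S'(x)=\int_0^xS(x)S(z)^{-1}(P-P')(z)S'(z)\dd z
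\end{align*}
gives $|F_0-F_0'|\le Cd\,\ee^{C\sqrt{|x|}}$ on that interval. For $|j|\le R/2$, apply Duhamel's formula to $F_j-F_j'$, and bound $(u_0-u_0')F_j'$ for $|x|>R$ by (\ref{piece}). We get
\begin{align*}
&\|F_j-F_j'\|_{L^2_x}\le C\ee^{C\sqrt{|j|}}\big(d+\ee^{-cR^{1/s}}\big).
\end{align*}
On $[-1,1]$ we have $\|g\|_{C^1}\le C\|g\|_{L^2}^{1/2}\|g\|_{H^4}^{1/2}$. Bounding the $H^4$ norm by (\ref{piece}), we find
\begin{align*}
&\|F_j-F_j'\|_{C^1[-1,1]}\le C\big(d+\ee^{-cR^{1/s}}\big)^{1/2}\exp\big(C\sqrt{|j|}-c|j|^{1/s}\big),
\end{align*}
which is summable in $j$. The terms with $|j|>R/2$ contribute at most $C\ee^{-cR^{1/s}}$. By (\ref{gram}), (\ref{gap}) and the resolvent identity, the resulting bound on $F-F'$ and $F_x-F_x'$ at $x=0$ passes to (\ref{res}).

Finally, by section \ref{s23}, any classical solution with bounded $\phi$ has the form (\ref{sol}), with a function of growth (\ref{growth}) and initial value $F_0$. By (\ref{dual}), that function is our $F$. We have proved the following result.

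\begin{theorem}\label{t1}
Let $M$, $\sigma$, $Y$ and $T$ be arbitrary, and let the data satisfy (\ref{hyp}).

(a) Problem (\ref{mac})-(\ref{data}) has exactly one classical solution on $\mathcal D$ with bounded $\phi$. It is given by (\ref{sol}), where $F$ is the solution of (\ref{lin}) of growth (\ref{growth}) with the initial value (\ref{direct}). The tau function $f$ is positive.

(b) The solution satisfies $\|\phi\|_{s,C}+\|u\|_{s,C}\le C$.

(c) If two sets of data satisfying (\ref{hyp}) differ by at most $d$ for $|x-x_0|\le R$, then at $x=x_0$
\begin{align*}
&|\phi-\phi'|+|u-u'|\le C\big(d^{1/2}+\ee^{-cR^{1/s}}\big).
\end{align*}
The constants depend only on $s,\Lambda,\beta,Y,T$.
\end{theorem}

Uniqueness also holds on any smaller range $0\le y\le Y'$, $0\le t\le T'$, by the same proof. Negative $y$ is covered by $(y,\sigma)\to(-y,-\sigma)$, and the two halves match because $\phi(x,0,t)=F(x,0,t)$. Hence data that lie in $G^s$ on every compact range of $y$ and $t$ give a solution on all of $\mathbb R^3$.

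Applying (c) to translates shows that every $d$-almost period in $x$ of the data is a $Cd^{1/2}$-almost period of the solution. Thus periodicity and almost periodicity in $x$ are preserved.

\section{Perturbed Mixed Multi-soliton Solution of the Multi-component Maccari System}

\subsection{Perturbations with $s<2$}\label{s41}

We recall the $m$-bright-$(M-m)$-dark $N$-soliton solution of \cite{han}. It is $u=2(\log\tau)_{xx}$, with $\phi^{(k)}=\tau^{(k)}/\tau$ for $k\le m$ and $\phi^{(l)}=\rho_l\ee^{\ii(\alpha_lx-\alpha_l^2t)}h^{(l)}/\tau$ for $l>m$, where
\begin{align}
&\tau=\begin{vmatrix}A&I\\-I&B\end{vmatrix},\qquad
\tau^{(k)}=\begin{vmatrix}A&I&(\ee^{\xi_i})\\-I&B&0\\0&-(c_j^{(k)})&0\end{vmatrix},\qquad
h^{(l)}=\begin{vmatrix}A^{(l)}&I\\-I&B\end{vmatrix}.\label{hc}
\end{align}
Here $\rho_l,\alpha_l$ are real, $\xi_i=p_ix+\ii p_i^2(y+t)+\xi_{i0}$, and the $N\times N$ matrices have entries
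\begin{align*}
&a_{ij}=\frac{\ee^{\xi_i+\xi_j^*}}{p_i+p_j^*},\qquad a_{ij}^{(l)}=-\frac{p_i-\ii\alpha_l}{p_j^*+\ii\alpha_l}a_{ij},\qquad
b_{ij}=\sum_{k\le m}\sigma_kc_i^{(k)*}c_j^{(k)}\Big[2\ii(p_j^2-p_i^{*2})+\sum_{l>m}\frac{\sigma_l\rho_l^2(p_i^*+p_j)}{(p_i^*+\ii\alpha_l)(p_j-\ii\alpha_l)}\Big]^{-1}.
\end{align*}
We call this solution regular if the $p_j$ are distinct with nonzero real parts, $\tau$ has no real zeros, and the principal minors of $B$ on $I_\pm=\{j:\pm{\rm Re}\,p_j>0\}$ are nonzero. An empty minor is $1$. For example, this holds if the $p_j$ are distinct with positive real parts and $B$ is positive definite, since then $A>0$ and $\tau=\det(I+AB)\ge1$.

Each determinant in (\ref{hc}) has degree at most one in each of $\ee^{\xi_j}$ and $\ee^{\xi_j^*}$. As ${\rm Re}\,x\to\pm\infty$ in a horizontal strip, the monomial $\prod_{j\in I_\pm}\ee^{\xi_j+\xi_j^*}$ dominates all the others exponentially. Its coefficient in $\tau$ is a Cauchy determinant times the minor of $B$, and so is nonzero. It does not occur in $\tau^{(k)}$, and its coefficients in $h^{(l)}$ and $\tau$ have equal modulus. A regular solution is therefore bounded and holomorphic in a strip, uniformly for $(y,t)$ in a compact set. At each end it approaches a plane wave
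\begin{align}
&u=0,\qquad \phi^{(k)}=0\ \ (k\le m),\qquad \phi^{(l)}=\Theta_l:=\tilde\rho_l\ee^{\ii(\alpha_lx-\alpha_l^2t)},\quad|\tilde\rho_l|=|\rho_l|\ \ (l>m).\label{pw}
\end{align}

Thus every regular mixed multi-soliton is a special case of Theorem \ref{t1}. Any $G^s$ perturbation of its data with $s<2$, however large, again gives a global nonsingular solution. By part (c), a perturbation that tends to zero as $|x|\to\infty$ leaves the bright-dark boundary conditions (\ref{pw}) unchanged. A perturbation of supremum norm $d$, taken from a bounded set of $G^s$, changes the solution by $O(d^{1/2})$ on $\mathcal D$.

\subsection{Breathers of short wavelength}\label{s42}

From now on we assume that, for some real $\alpha$,
\begin{align}
&\mu=\sum_{l>m,\ \alpha_l=\alpha}\sigma_l\rho_l^2\ne0.\label{mu}
\end{align}
If there is a nonzero dark component, this holds whenever the $\alpha_l$ are distinct or the dark components have a common sign $\sigma_l$.

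We need an $x$-periodic solution on the background (\ref{pw}). It is a variant of the dark Gram determinants of \cite{ohta,xu}, and we verify it directly. For $i,j=1,2$, let
\begin{align*}
&e_j={\rm const}\cdot\exp\Big(p_jx+\ii p_j^2t-\frac y2\sum_{l>m}\frac{\sigma_l\rho_l^2}{p_j-\ii\alpha_l}\Big),\qquad
\Gamma_{ij}=1-\delta_{ij}+\frac{e_i^*e_j}{2(p_i^*+p_j)},\qquad (r_l)_j=\frac{\Theta_l^*e_j}{2(p_j-\ii\alpha_l)}.
\end{align*}
Regard $e$ and $r_l$ as rows, and put $\Psi=e\Gamma^{-1}$, $w=\Psi e^\dagger$, $u=w_x$ and $\phi^{(l)}=\Theta_l-\Psi r_l^\dagger$. The bright components are zero.

The matrix $\Gamma$ obeys the differential relations in (\ref{gram}) with $e$ in place of $\bm F$. Hence $\ii\Psi_t+\Psi_{xx}+u\Psi=0$, as in section \ref{s21}. Since $2\partial_xr_l^\dagger=e^\dagger\Theta_l$ and $(\ii\partial_t+\partial_x^2)r_l^\dagger=e_x^\dagger\Theta_l$, the function $\phi^{(l)}$ solves the same equation. Also $e_y=-\sum\sigma_l\Theta_lr_l$ and $\Gamma_y=-\sum\sigma_lr_l^\dagger r_l$, which gives $w_y=\sum\sigma_l(|\phi^{(l)}|^2-\rho_l^2)$. Thus (\ref{mac}) holds.

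Take $p_1=\ii\alpha+q$ and $p_2=\ii\alpha-q-\ii k$ with $q,k$ real and nonzero. Put $E=e_1e_2^*/(2\ii k)$ and $\epsilon=2|q/k|$. Then $E_x=\ii kE$, $u=2(\log\tau)_{xx}$ and $\phi^{(l)}=\Theta_lh^{(l)}/\tau$, where now
\begin{align*}
&\tau=-\det\Gamma=|1+E|^2+\epsilon^{-2}|E|^2>0,\\
&h^{(l)}=1+z_lE+\frac{E^*}{z_l^*}+(1+\epsilon^{-2})\frac{z_l}{z_l^*}|E|^2,\qquad z_l=-\frac{p_1-\ii\alpha_l}{p_2^*+\ii\alpha_l}.
\end{align*}

Fix $0<Y'\le Y$ and $0<T'\le T$. Let $|k|\to\infty$ with $k\mu>0$, and choose
\begin{align*}
&q=-{\rm sgn}(\mu)\sqrt{\frac{|\mu|Y'}{4|k|T'}},\qquad L=\sqrt{|\mu k|Y'T'}.
\end{align*}
The growth rates of $|E|$ in $t$ and $y$ are $\omega_1=-2qk=L/T'$ and $\omega_2=-\mu/(2q)+O(q)=L/Y'+o(1)$. Normalize the constants so that $|E|=\epsilon\,\ee^{\omega_1(t-T')+\omega_2(y-Y')}$. At $(y,t)=(Y',T')$ we then have $\tau=2+\epsilon^2+2\epsilon\cos(kx+{\rm const})$. At each minimum of $\tau$,
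\begin{align}
&u=\frac{4\epsilon k^2}{2+\epsilon^2-2\epsilon}\ge2\epsilon k^2=\frac{2L}{T'}\longrightarrow\infty.\label{large}
\end{align}

On the other hand, $\|\ee^{\ii kx}\|_{s,\Lambda}\le\exp(s(|k|/\Lambda)^{1/s})$. On the surfaces $\{t=0,\ y\le Y'\}$ and $\{y=0,\ t\le T'\}$ this gives
\begin{align*}
&\|E\|_{s,\Lambda}\le2\exp\big(s(|k|/\Lambda)^{1/s}-L\big)
\end{align*}
for large $|k|$. The right side decays faster than any power of $|k|$ if
\begin{align}
&s>2,\qquad\text{or}\qquad s=2\ \text{ and }\ |\mu|\Lambda Y'T'>4.\label{super}
\end{align}
The quantities $\epsilon^{-1}$ and $z_l^{\pm1}$ grow at most polynomially in $|k|$. Let $\Delta_k$ be the data of the breather minus those of the plane wave on these two surfaces. Extend $\Delta_k$ to $y>Y'$ and $t>T'$ by its values at $Y'$ and $T'$. Submultiplicativity and the Neumann series for $1/\tau$ give $\|\Delta_k\|_{s,\Lambda}\to0$ under (\ref{super}).

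\subsection{Perturbations with $s\ge2$}

Fix a regular mixed multi-soliton satisfying (\ref{mu}), and let (\ref{pw}) be its limit as $x\to-\infty$. Let $\mathcal X_0$ be the space of perturbations of its data that lie in $G^{3/2}$ and have compact support in $x$. Each of them has a solution by Theorem \ref{t1}. For $s\ge2$ and $\Lambda>0$, let $\mathcal X$ be the Banach space obtained by closing $\mathcal X_0$ in $\|\cdot\|_{s,\Lambda}$.

Take $Y',T'$ as in (\ref{super}), and put $\mathcal D'=\mathbb R\times[0,Y']\times[0,T']$. Let $\mathcal E_\nu\subset\mathcal X$ consist of the perturbations that admit a classical solution on $\mathcal D'$ with $|\phi|,|\phi_x|,|\phi_{xx}|\le\nu$. We show in two steps that $\mathcal E_\nu$ is nowhere dense.

First, suppose that an element of $\mathcal X_0$ is the limit of a sequence in $\mathcal E_\nu$. We claim that its solution satisfies
\begin{align}
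&|u-u_0|\le2\nu^2Y'\quad\text{on }\mathcal D'.\label{closed}
\end{align}
Let $F^n$ be the functions attached to the sequence in section \ref{s23}. They satisfy (\ref{growth}) uniformly, together with two $x$-derivatives, and their initial values converge locally uniformly to $F_0$. Apply (\ref{dual}) with the $G^{3/2}$ limit potential $u_0$. Combined with the Arzel\`a-Ascoli theorem, it shows that $F^n\to F$ and $F^n_x\to F_x$ pointwise. By dominated convergence, $K^n\to K$ in the Hilbert-Schmidt norm. Since $\Omega^{[y]}$ is invertible, $w^n\to w$ pointwise. Now (\ref{factor}) gives $|w^n_x|\le2\nu^2Y'$, and (\ref{closed}) follows.

Second, take any element of $\mathcal X_0$ and add to it
\begin{align*}
&\sum_{|j|\le R}\theta(x-x_0-j)\,\Delta_k,\qquad\text{with }\theta\in G^{3/2}.
\end{align*}
This term lies in $\mathcal X_0$, and its norm in $\mathcal X$ tends to zero as $|k|\to\infty$, uniformly in the integer $R$ and in $x_0$. For fixed $k$, the resulting data are bounded in $G^{3/2}$, again uniformly in $R$ and $x_0$. On $|x-x_0|\le R$, their difference from the breather data tends to zero as $x_0\to-\infty$.

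Apply Theorem \ref{t1}(c) with index $3/2$ and with $Y',T'$ in place of $Y,T$. Choose $R$ large, and then choose $x_0$ far to the left among the points where (\ref{large}) holds. The perturbed solution then has $u(x_0,Y',T')\ge2L/T'-1$, while $u_0$ stays bounded as $|k|\to\infty$. So (\ref{closed}) fails for large $|k|$.

Since $\mathcal X_0$ is dense, the closure of $\mathcal E_\nu$ contains no ball. Take the union over integer $\nu$ and rational $Y',T'$ satisfying (\ref{super}). Baire's theorem then gives the following result.

\begin{theorem}\label{t2}
Consider a regular mixed multi-soliton satisfying (\ref{mu}), and let $s\ge2$, $\Lambda>0$. There is a dense $G_\delta$ set of perturbations in $\mathcal X$ for which (\ref{mac})-(\ref{data}) has no classical solution with bounded $\phi,\phi_x,\phi_{xx}$ on any domain $\mathbb R\times[0,Y']\times[0,T']\subset\mathcal D$ satisfying (\ref{super}).
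\end{theorem}

For $s>2$ this includes arbitrarily small $Y'$ and $T'$. For $s=2$ and given $Y,T$, it is enough to take $\Lambda>4/(|\mu|YT)$. Hence, for $s>1$, all data in $G^s$ have a solution in $G^s$ if and only if $s<2$.

\section{General Solution of the Multi-component Yajima-Oikawa System}

The solutions (\ref{hc}) belong to the one-dimensional reduction
\begin{align}
&\ii\phi_t+\phi_{xx}+u\phi=0,\qquad u_t=(\phi\sigma\phi^\dagger)_x,\label{yo}
\end{align}
in which $y+t$ has been renamed $t$. Let $\phi(\cdot,0)$ and $u(\cdot,0)$ lie in $G^s$ with $1<s<2$.

For local existence we use the frequency-uniform decomposition $\Box_n=\theta(-\ii\partial_x-n)$, as in \cite{wzg}, and the norms
\begin{align*}
&|g|_r=\sum_{n\in\mathbb Z}\ee^{r|n|^{1/s}}\sup|\Box_ng|,\qquad 0<r\le1.
\end{align*}
By the Bernstein inequalities, $g\in G^s$ if and only if $|g|_r<\infty$ for some $r$. Since $|n|^{1/s}$ is subadditive, $|gh|_r\le C|g|_r|h|_r$. The group $\ee^{\ii t\partial_x^2}$ is strongly continuous in these norms and uniformly bounded for $|t|\le1$, because a Galilean transformation reduces each block to $n=0$.

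Put $\mathcal A=(1-\partial_x^2)^{1/4}$. The multipliers $\mathcal A$ and $\mathcal A^{-1}\partial_x$ have norm at most $C(1+|n|)^{1/2}$ on the $n$-th block. They therefore map $|\cdot|_r$ to $|\cdot|_{r'}$, for $r'<r$, with norm at most $C(r-r')^{-s/2}\le C/(r-r')$.

In the unknown $z=(\ee^{-\ii t\partial_x^2}\phi,\mathcal A^{-1}u)$, system (\ref{yo}) becomes $z_t=\mathcal F(t,z)$ with $\mathcal F(t,0)=0$. The map $\mathcal F$ is continuous from $|\cdot|_r$ to $|\cdot|_{r'}$, and Lipschitz in $z$ on bounded sets with constant $C/(r-r')$. Under these hypotheses, the abstract Cauchy-Kovalevskaya theorem \cite{nishida} gives a unique solution for a short time, in a space with smaller $r$. Thus (\ref{yo}) has a locally unique $G^s$ solution on some interval $[0,t_0]$.

We now double this interval. Regarded as a function of $x$ and $y+t$, the local solution solves (\ref{mac}) on the triangle $y,t\ge0$, $y+t\le t_0$. Use its values on the two axes as the data (\ref{data}), with $u_0$ extended evenly in $t$. Theorem \ref{t1} gives a $G^s$ solution $U=(\phi,u)$ on the square $0\le y,t\le t_0$. By uniqueness on smaller rectangles, $U$ agrees with the local solution on the triangle.

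For $0<h<t_0$, the two solutions $U(x,y+h,t)$ and $U(x,y,t+h)$ therefore have the same data for $0\le y,t\le t_0-h$, so they coincide. Hence $U$ depends only on $x$ and $y+t$, and it extends the solution of (\ref{yo}) to $[0,2t_0]$. This step can be repeated indefinitely. Negative times follow from $(\phi,t,\sigma)\to(\phi^*,-t,-\sigma)$.

\begin{theorem}\label{t3}
For every $M$, every $\sigma$ and $1<s<2$, all initial data in $G^s$ give a unique solution of (\ref{yo}) on $\mathbb R^2$ that belongs to $G^s$ on each compact time interval.
\end{theorem}

\section{Conclusion}

The mixed multi-soliton formula of \cite{han} has been extended to the general solution of the multi-component Maccari system with bounded Gevrey data. Bright and dark components are treated by the single formula (\ref{sol}), which is nonsingular for all signs and all sizes of the data when $s<2$. For $s\ge2$, a dark background amplifies wavenumber $k$ by a factor of order $\exp\sqrt{|\mu k|yt}$, and generic perturbations of a mixed multi-soliton have no solution in the class of Theorem \ref{t2}. The two-dimensional theorem also yields global solutions of the one-dimensional YO system without decay.

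Our estimates hold on arbitrary compact ranges of $y$ and $t$. They do not describe the limit $t\to\pm\infty$, so the long-time outcome of perturbed collisions is not determined here. Theorem \ref{t2} also leaves open the degenerate backgrounds for which every sum in (\ref{mu}) vanishes.

\begin{thebibliography}{99}
\bibitem{maccari} A. Maccari, Universal and integrable nonlinear evolution systems of equations in 2+1 dimensions, J. Math. Phys. 38 (1997) 4151.
\bibitem{han} Z. Han, Y. Chen, General mixed multi-soliton solution to the multi-component Maccari system, arXiv:1706.05498.
\bibitem{fokas} A.S. Fokas, On the simplest integrable equation in 2+1, Inverse Problems 10 (1994) L19.
\bibitem{yo} N. Yajima, M. Oikawa, Formation and interaction of sonic-Langmuir solitons, Prog. Theor. Phys. 56 (1976) 1719.
\bibitem{xu} T. Xu, Y. Chen, Multi-dark soliton solutions for the multi-component coupled Maccari system, arXiv:1811.07504.
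\bibitem{pekcan} A. Pekcan, Local and nonlocal (2+1)-dimensional Maccari systems and their soliton solutions, arXiv:2008.11658.
\bibitem{chen} J. Chen, B.-F. Feng, Y. Chen, Z. Ma, General bright-dark soliton solution to (2+1)-dimensional multi-component long-wave-short-wave resonance interaction system, Nonlinear Dyn. 88 (2017) 1273.
\bibitem{lu} W. Lu, K. Tian, Y. Xu, G. Yi, X. Zhu, Higher-order semi-rational solutions of the (2+1)-dimensional nonlocal multi-component Yajima-Oikawa system, arXiv:2610.14949.
\bibitem{nizhnik} L.P. Nizhnik, The Cauchy problem for the (2+1) integrable nonlinear Schr\"odinger equation, arXiv:2305.06182.
\bibitem{fs} A.S. Fokas, P.M. Santini, Dromions and a boundary value problem for the Davey-Stewartson 1 equation, Physica D 44 (1990) 99.
\bibitem{kotani} S. Kotani, Y. Wang, J. Xu, S. Zhang, Global flows for the cubic nonlinear Schr\"odinger equation without decay assumptions, arXiv:2609.23324.
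\bibitem{zs} V.E. Zakharov, A.B. Shabat, A scheme for integrating the nonlinear equations of mathematical physics by the method of the inverse scattering problem. I, Funct. Anal. Appl. 8 (1974) 226.
\bibitem{gk} I.C. Gohberg, M.G. Krein, Theory and Applications of Volterra Operators in Hilbert Space, Amer. Math. Soc., 1970.
\bibitem{ms} V.B. Matveev, M.A. Salle, Darboux Transformations and Solitons, Springer, 1991.
\bibitem{hs} N. Hayashi, S. Saitoh, Analyticity and global existence of small solutions to some nonlinear Schr\"odinger equations, Commun. Math. Phys. 129 (1990) 27.
\bibitem{bhsw} J. Behrndt, S. Hassi, H. de Snoo, R. Wietsma, Antitonicity of the inverse for selfadjoint matrices, operators, and relations, Proc. Amer. Math. Soc. 142 (2014) 2783.
\bibitem{ohta} Y. Ohta, D.-S. Wang, J. Yang, General $N$-dark-dark solitons in the coupled nonlinear Schr\"odinger equations, Stud. Appl. Math. 127 (2011) 345.
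\bibitem{wzg} B. Wang, L. Zhao, B. Guo, Isometric decomposition operators, function spaces $E^\lambda_{p,q}$ and applications to nonlinear evolution equations, J. Funct. Anal. 233 (2006) 1.
\bibitem{nishida} T. Nishida, A note on a theorem of Nirenberg, J. Differential Geom. 12 (1977) 629.
\end{thebibliography}

\end{document}
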